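\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Ls}{(-\Delta)^s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density estimates without minimality]{Density estimates without minimality\\ for the fractional Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove density estimates for all solutions, and even subsolutions, of
$$\Ls u+W'(u)=0,\qquad |u|\le1,$$
where $W$ is a double-well potential. If $s\in(0,\frac12)$, a phase which is present at the center of a large ball $B_R$ fills a fixed fraction of it. No minimality, stability, Morse index bound or energy bound is required.

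If $s\in[\frac12,1)$ this fails even for stable solutions, and we find the optimal lower bounds for the volume of the phase. For subsolutions they are $R^n/\log R$ if $s=\frac12$ and $R^{n-1+1/(2s)}$ if $s>\frac12$. For stable solutions they are $R^n/\sqrt{\log R}$ and $R^{n-1+2/(1+2s)}$.
\end{abstract}

\maketitle

\section{Introduction}

A two-phase medium with long-range interactions can be described by a function $u:\R^n\to[-1,1]$, with $n\ge2$, and by the energy
$$\EE(u;\Omega):=\frac14\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u)\,dx .$$
Here $K(x):=|x|^{-n-2s}$, $s\in(0,1)$, and the potential satisfies
\begin{equation}\label{Wcond}
\begin{gathered}
W\in C^2([-1,1]),\qquad W>0\ \mbox{ in }(-1,1),\\
W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0.
\end{gathered}
\end{equation}
The equilibria of the model solve the fractional Allen--Cahn equation
\begin{equation}\label{euler}
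\Ls u+W'(u)=0 .
\end{equation}

A density estimate says that a phase cannot be present at a point without occupying a definite volume around it. For the local energy such estimates are due to Caffarelli and C\'ordoba \cite{CC}. Savin and Valdinoci \cite[Theorem 1.4]{SV} proved that, if $u$ \emph{minimizes} $\EE$ in $B_R$ and $u(0)>\theta_1>-1$, then for any $\theta_2\in(-1,1)$ and large $R$
\begin{equation}\label{SVest}
\big|\{u>\theta_2\}\cap B_R\big|\ge c\,R^n .
\end{equation}
See \cite{SV2} for another proof when $s<1/2$, and \cite{DFGV1,DFGV2} for minimizers with degenerate potentials.

Minimality has been weakened in the range $s<1/2$. Cabr\'e, Cinti and Serra \cite{CCS} proved density estimates for stable solutions, and Caselli, Florit-Simon and Serra \cite{CFS} treated solutions of bounded Morse index. These proofs rest on a $BV$ estimate, which is false for general solutions. Millot, Sire and Wang \cite{MSW} obtained the uniform convergence of the level sets for solutions with bounded rescaled energy. For sharp interfaces, Kwa\'snicki and Thompson \cite{KT} recently proved volume estimates for viscosity subsolutions of the nonlocal mean curvature equation whose boundary has measure zero (see also \cite{CT}).

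In this paper we remove all the variational assumptions when $s<1/2$, and we determine what survives of \eqref{SVest} when $s\ge1/2$.

For a bounded measurable function $u$ we set
$$\Ls u(x):=\liminf_{\sigma\to0^+}\int_{\R^n\setminus B_\sigma(x)}\big(u(x)-u(y)\big)K(x-y)\,dy .$$
A measurable $u:\R^n\to[-1,1]$ is a \emph{subsolution} in an open set $\Omega$ if it is continuous in $\Omega$ and $\Ls u+W'(u)\le0$ at every point of $\Omega$. It is a \emph{solution} if \eqref{euler} holds in $\Omega$ in the sense of distributions. By interior regularity \cite{Si,RS}, solutions satisfy \eqref{euler} pointwise, so they are subsolutions. A solution is \emph{stable} in $\Omega$ if, for any $\xi\in C_c^\infty(\Omega)$,
\begin{equation}\label{stab}
Q(\xi):=\frac12\iint_{\R^{2n}}|\xi(x)-\xi(y)|^2K(x-y)\,dx\,dy+\int_{\R^n}W''(u)\,\xi^2\,dx\ge0 .
\end{equation}
We denote by $a$ the smallest zero of $W'$ in $(-1,1)$. Thus $a=0$ for the model potential $(1-u^2)^2/4$.

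Our main result is the following.

\begin{thm}\label{DE}
Let $\theta_1\in(-1,1)$ and $\theta_2\in(-1,a)$. Let $u$ be a subsolution in $B_R$ with $u(0)>\theta_1$. Then
\begin{equation}\label{main}
\big|\{u>\theta_2\}\cap B_R\big|\ \ge\
\begin{cases}
\overline c\,R^n&\mbox{if }s\in(0,1/2),\\
\overline c\,R^n/\log R&\mbox{if }s=1/2,\\
\overline c\,R^{n-1+\frac1{2s}}&\mbox{if }s\in(1/2,1),
\end{cases}
\end{equation}
provided that $R\ge\overline R$. The constant $\overline c>0$ depends only on $n$, $s$, $W$ and $\theta_2$, while $\overline R$ depends also on $\theta_1$.
\end{thm}

For a solution, the same bound holds for the other phase, as one sees by replacing $u$ with $-u$ and $W(t)$ with $W(-t)$.

\begin{rem}
The restriction $\theta_2<a$ is necessary, because $u\equiv a$ is a solution. It can be dropped whenever $\int_{B_{R/2}}W(u)$ is negligible with respect to the right hand side of \eqref{main}. Minimizers satisfy $\int_{B_{R/2}}W(u)=o(R^n)$ by \cite[Theorem 1.3]{SV}, so for $s<1/2$ Theorem~\ref{DE} contains \eqref{SVest}.
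\end{rem}

When $s\ge1/2$, stability improves the rate.

\begin{thm}\label{ST}
Let $s\in[1/2,1)$. In the setting of Theorem~\ref{DE}, assume that $u$ is a stable solution in $B_R$. Then, for $R\ge\overline R$,
\begin{equation}\label{mainst}
\big|\{u>\theta_2\}\cap B_R\big|\ \ge\
\begin{cases}
\overline c\,R^n/\sqrt{\log R}&\mbox{if }s=1/2,\\
\overline c\,R^{n-1+\frac2{1+2s}}&\mbox{if }s\in(1/2,1).
\end{cases}
\end{equation}
\end{thm}

Both theorems are optimal, in every dimension and for every potential.

\begin{thm}\label{OPT}
Let $s\in[1/2,1)$ and $\theta_1,\theta_2\in(-1,1)$. There exists $\overline C$, depending only on $n$, $s$, $W$, $\theta_1$ and $\theta_2$, such that for any $R\ge\overline C$:
\begin{itemize}
\item[(i)] there is a subsolution $u$ in $\R^n$, with $u(0)>\theta_1$, which satisfies the inequality opposite to \eqref{main} with $\overline C$ in place of $\overline c$;
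\item[(ii)] there is a stable solution $u$ in $B_R$, with $u(0)>\theta_1$, which satisfies the inequality opposite to \eqref{mainst} with $\overline C$ in place of $\overline c$.
\end{itemize}
\end{thm}

Hence, for $\theta_2<a$, estimate \eqref{SVest} holds for all solutions if and only if $s<1/2$. For $s\ge1/2$, minimality cannot even be relaxed to stability in $B_R$. One question is left open here: for $s\ge1/2$, the best rate in the class of all solutions lies between \eqref{main} and \eqref{mainst}, and we do not determine it.

The exponent $2/(1+2s)$ has appeared before. It is the growth rate of the unstable catenoidal solutions in $\R^3$ constructed for $s>1/2$ by Chan, Liu and Wei \cite{CLW}. The factor $\sqrt{\log R}$ is the analogue of the optimal separation between the sheets of a stable nonlocal minimal surface, see \cite{CCS,CDSV}.

Theorem~\ref{DE} gives the uniform convergence of the level sets with no assumption on the energy.

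\begin{corollary}\label{un}
Let $s\in(0,1/2)$. Let $u_\eps:\R^n\to[-1,1]$ solve $\eps^{2s}\Ls u_\eps+W'(u_\eps)=0$ in $\Omega$, and let $u_\eps\to u_0$ weakly$^*$ in $L^\infty(\Omega)$ along a sequence $\eps\to0^+$. Denote by $S^\pm$ the support in $\Omega$ of the measure $(1\pm u_0)\,dx$. Then
\begin{itemize}
\item[(i)] $\int_{B_r(x)}(1\pm u_0)\ge c\,r^n$ whenever $x\in S^\pm$ and $B_r(x)\subseteq\Omega$, with $c=c(n,s,W)>0$;
\item[(ii)] $u_\eps\to\mp1$ locally uniformly in $\Omega\setminus S^\pm$.
\end{itemize}
In particular, for $\theta\in(0,1)$ the sets $\{|u_\eps|\le\theta\}$ accumulate in $\Omega$ only on $S^+\cap S^-$. If $u_0=\chi_F-\chi_{\R^n\setminus F}$, this set is the boundary of $F$ in the measure theoretic sense.
\end{corollary}

The proof of Theorem~\ref{DE} uses no competitors. We bend the one-dimensional layer around a ball where $u$ is close to $-1$, and we enlarge the ball until the layer touches $u$. At the contact point the equation bounds the nonlocal distance between the two functions by the curvature of the ball. This forces the phase $+1$ to have a definite thickness behind that point. The principle that a one-sided inequality at exterior contact points controls the volume is that of \cite{KT,CT}. Those results do not apply here, since without energy bounds there may be no limit interface.

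For $s\ge1/2$ one contact point is not enough, and we estimate the size of the contact set. In this we borrow from the sliding method of Savin \cite{Sa,Sa2} and from the nonlocal ABP estimate of Caffarelli and Silvestre \cite{CS}. The way in which stability enters Theorem~\ref{ST} goes back to \cite{CSV}, see also \cite{CCS,FS,GL}. The subsolutions of Theorem~\ref{OPT} are built on an Apollonian packing.

Section~\ref{S2} contains the proofs of Theorem~\ref{DE} and Corollary~\ref{un}, except for the estimate on the contact set, which is the object of Section~\ref{S3}. Theorems~\ref{ST} and~\ref{OPT} are proved in Sections~\ref{S4} and~\ref{S5}, and a computation on bent layers is deferred to Appendix~\ref{APP}. Constants depending only on $n$, $s$ and $W$ are called universal. Unless otherwise stated, $c$ and $C$ are positive universal constants whose value may vary.

\section{Proof of Theorem~\ref{DE}}\label{S2}

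\subsection{Preliminary computations}

We extend $W$ to a function in $C^2(\R)$, equal to $W''(\pm1)(t\mp1)^2/2$ for $\pm t\ge1$. We fix $\lambda>0$ and $\delta\in(0,1/4)$ such that
\begin{equation}\label{convex}
W''(t)\ge\lambda\qquad\mbox{if }|t|\ge1-2\delta,
\end{equation}
and we set
$$\theta_\star:=-1+2\delta,\qquad E:=\{u>\theta_\star\}.$$
Notice that $\theta_\star<a<1-2\delta$.

By \cite[Theorem 2]{PSV} and a dilation, there is a strictly increasing Lipschitz function $\phi\in C^2(\R)$ such that $\phi(e\cdot x)$ solves \eqref{euler} in $\R^n$ for any unit vector $e$, and
\begin{equation}\label{decay}
|\phi(t)-{\rm sign}\,t|\le C|t|^{-2s}.
\end{equation}
We fix $T\ge1$ such that $\phi(T)\ge1-\delta$ and $\phi(-T)\le-1+\delta$.

For $r\ge3$ we define
$$\kappa(r):=\begin{cases}r^{-2s}&\mbox{if }s<1/2,\\ r^{-1}\log r&\mbox{if }s=1/2,\\ r^{-1}&\mbox{if }s>1/2,\end{cases}
\qquad h(r):=\kappa(r)^{-\frac1{2s}},\qquad H(r):=\Big(\frac r{\kappa(r)}\Big)^{\frac1{1+2s}}.$$
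The right hand sides of \eqref{main} and \eqref{mainst} are $\overline cR^{n-1}h(R)$ and $\overline cR^{n-1}H(R)$. Moreover $\kappa(r)\ge r^{-2s}$, the functions $h$ and $H$ increase to $+\infty$, and $h(r)/r$ and $H(r)/r$ are nonincreasing and at most $1$.

The equation is used in the following form. Let $u$ be a subsolution near $z$, and let $w$ be bounded and of class $C^2$ near $z$, with $w\ge u$ in $\R^n$ and $w(z)=u(z)$. Then, by monotone convergence,
\begin{equation}\label{touch}
\int_{\R^n}(w-u)(y)\,K(y-z)\,dy\le-\Ls w(z)-W'(w(z)).
\end{equation}

\begin{lemma}\label{bump}
Let $L\ge1$ and let $u$ be a subsolution in $B_{2L}(x)$.
\begin{itemize}
\item[(i)] If $u\le\theta_\star$ in $B_L(x)$, then $1+u(x)\le CL^{-2s}$.
\item[(ii)] Given $\theta_1\in(-1,1)$ and $\theta_2\in(-1,a)$, one can choose $L$ and $m>0$, depending only on $n$, $s$, $W$, $\theta_1$ and $\theta_2$, so that $u(x)\ge\theta_1$ implies
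$$|\{u>\theta_2\}\cap B_{2L}(x)|\ge m .$$
\end{itemize}
\end{lemma}

\begin{proof}
Take $\psi_0\in C^\infty(\R^n,[0,3])$ with $\psi_0(0)=0$ and $\psi_0=3$ outside $B_1$, and let $\psi(y):=\psi_0((y-x)/L)$. The function $u-\psi$ attains its maximum over $\R^n$ at some $z\in B_L(x)$, and $u(z)\ge u(x)$. By \eqref{touch} with $w:=\psi+u(z)-\psi(z)$,
\begin{equation}\label{b1}
W'(u(z))+\int_{\R^n}(w-u)(y)K(y-z)\,dy\le CL^{-2s}.
\end{equation}
In case (i) we have $W'(u(z))\ge\lambda(1+u(z))$, and the claim follows.

For (ii), let $\theta':=(\theta_2+a)/2$. We may assume that $\theta_1\le\theta'$. Since $W'$ has a positive minimum on $[\theta_1,\theta']$, \eqref{b1} gives $u(z)>\theta'$ if $L$ is large. For small $\sigma\in(0,1)$ we then have $w\ge(\theta'+\theta_2)/2$ in $B_\sigma(z)$. The integral in \eqref{b1} is at most $C$, so
$$\frac{\theta'-\theta_2}2\,\big|\{u\le\theta_2\}\cap B_\sigma(z)\big|\le C\sigma^{n+2s}.$$
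If $\sigma$ is small enough, $\{u>\theta_2\}$ fills at least half of $B_\sigma(z)$.
\end{proof}

\begin{rem}\label{red}
It suffices to prove Theorems~\ref{DE} and~\ref{ST} for $\theta_1=\theta_2=\theta_\star$. Indeed, if $u(0)>\theta_1$, Lemma~\ref{bump}(ii) gives a point $x_1\in E$ whose distance from the origin is bounded in terms of $\theta_1$. For large $R$, the special case applied in $B_{R/4}(x_1)$ bounds $|E\cap B_{R/2}|$ from below. Next, we use Lemma~\ref{bump}(ii) with the levels $\theta_\star$ and $\theta_2$, and we integrate over $x\in E\cap B_{R/2}$. This gives
$$m\,|E\cap B_{R/2}|\le|B_{2L}|\,\big|\{u>\theta_2\}\cap B_R\big| ,$$
with $m$ and $L$ independent of $\theta_1$.
\end{rem}

The core of the argument is the next result, whose proof is given in Section~\ref{S3}.

\begin{prop}\label{key}
There exist universal constants $d_0\ge3$ and $\eps_0,c>0$ with the following property. Let $d\ge d_0$ and $\ell:=\eps_0h(d)$. Let $u$ be a subsolution in $B_{4d}(x_0)$ such that
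$$u\le\theta_\star\ \mbox{ in }B_d(x_0),\qquad u(x_1)\ge\theta_\star\ \mbox{ for some }x_1\in\partial B_d(x_0).$$
Then $B_{4d}(x_0)$ contains at least $c\,(d/\ell)^{n-1}$ disjoint balls of radius $\ell$, in each of which both $\{u>1-2\delta\}$ and $\{u\le\theta_\star\}$ have measure at least $c\,\ell^n$.
\end{prop}

Summing over these balls we find
\begin{equation}\label{keyV}
|E\cap B_{4d}(x_0)|\ge c\,d^{n-1}h(d).
\end{equation}
If $u$ is locally Lipschitz, the Poincar\'e inequality in each ball also gives
\begin{equation}\label{keyP}
\int_{B_{4d}(x_0)}|\nabla u|\ge c\,d^{n-1}.
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{DE}}

By Remark~\ref{red} we may assume that $u(0)>\theta_\star$. For $x\in B_{R/10}$, let $d(x)<R/10$ be the distance from $x$ to the compact set $\{u\ge\theta_\star\}\cap\overline{B_{R/2}}$.

If $d(x)\ge d_0$, we set $r(x):=4d(x)$ and we apply \eqref{keyV}, recalling that $h(d(x))/d(x)\ge h(R)/R$. If $d(x)<d_0$, Lemma~\ref{bump}(ii) gives a universal radius $r(x)$ such that $|E\cap B_{r(x)}(x)|\ge c$. In both cases, if $R$ is large, $B_{r(x)}(x)\subseteq B_R$ and
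$$|E\cap B_{r(x)}(x)|\ge c\,\frac{h(R)}R\,|B_{r(x)}| .$$
By Vitali's lemma, there is a disjoint subfamily of these balls with total measure at least $5^{-n}|B_{R/10}|$. Therefore $|E\cap B_R|\ge cR^{n-1}h(R)$, and Theorem~\ref{DE} is proved.

The same covering gives a bound for the area, which is needed in Section~\ref{S4}.

\begin{lemma}\label{area}
There is a universal $R_1$ such that, if $R\ge R_1$ and $u$ is a locally Lipschitz subsolution in $B_R$ with $u(0)>\theta_\star$, then
$$\int_{B_R}|\nabla u|+\frac{|E\cap B_R|}R\ge c\,R^{n-1}.$$
\end{lemma}

\begin{proof}
Use \eqref{keyP} in place of \eqref{keyV}. Then the average of $R|\nabla u|+\chi_E$ on each ball $B_{r(x)}(x)$ is at least $c$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{un}]
By symmetry we only consider $S^+$. Let $S$ be the set of the points $x\in\Omega$ for which there exist $\theta_1>-1$ and, along a subsequence, points $x_\eps\to x$ with $u_\eps(x_\eps)>\theta_1$. If $x\in S$ and $\overline{B_r(x)}\subset\Omega$, Theorem~\ref{DE} with $\theta_2=\theta_\star$ gives, after scaling, $\int_{B_r(x_\eps)}(1+u_\eps)\ge cr^n$ for small $\eps$. Here $c$ does not depend on $\theta_1$. Hence $\int_{B_r(x)}(1+u_0)\ge cr^n$, and in particular $S\subseteq S^+$.

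On the other hand, $u_\eps\to-1$ uniformly on any compact subset of $\Omega$ that does not meet $S$. This proves (ii). It also shows that $S$ is dense in $S^+$, which gives (i).
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{S3}

We take $x_0=0$ and we set $\mu:=M\kappa(d)$. The universal constants are chosen in this order: $M$ large, $\eps_0\le1/100$ small, $d_0$ large. In particular we may assume that $\mu\le\delta$ and that $\ell$ is large. Note that $\ell\le d/100$.

\subsection{Sliding the layer}

By Lemma~\ref{bump}(i) with $L=d/4$ and by \eqref{decay}, if $M$ is large,
\begin{equation}\label{start}
u\le-1+\mu\ \mbox{ in }\overline{B_{3d/4}},\qquad\phi(d/8)\ge1-\mu/2 .
\end{equation}
For $p\in B_{d/8}$ and $r\in[d/2,2d]$, consider the function $\phi(|y-p|-r)+\mu$. By \eqref{start}, it is larger than $u$ in $\overline{B_{3d/4}}$ and outside $B_{3d}$. For $r=d/2$ it is larger than $u$ everywhere. For $r=2d$, its value at $x_1$ is at most $\phi(-d/2)+\mu<\theta_\star\le u(x_1)$.

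Consequently, there exist $r(p)\in(d/2,2d)$ and a point $z(p)$, with $3d/4<|z(p)|<3d$, such that
$$t_p(y):=|y-p|-r(p),\qquad w_p:=\phi(t_p)+\mu$$
satisfy $w_p\ge u$ in $\R^n$ and $w_p(z(p))=u(z(p))$. We have $|z(p)-p|\ge5d/8$, and we set
$$\nu(p):=\frac{z(p)-p}{|z(p)-p|}.$$

Let $t:=t_p(z(p))$. By \eqref{touch} and Lemma~\ref{curv}(i),
$$0\le\int_{\R^n}(w_p-u)(y)K(y-z(p))\,dy\le C_1\kappa(d)+W'(\phi(t))-W'(\phi(t)+\mu),$$
with $C_1$ independent of $M$. If $|t|\ge T$, by \eqref{convex} the right hand side is at most $(C_1-\lambda M)\kappa(d)$, which is negative for large $M$. With $M$ now fixed, we conclude that
\begin{equation}\label{contact}
|t_p(z(p))|\le T,\qquad\int_{\R^n}(w_p-u)(y)K(y-z(p))\,dy\le C\kappa(d).
\end{equation}
We also record that, since $w_q(z(q))=u(z(q))\le w_p(z(q))$,
\begin{equation}\label{order}
t_p(z(q))\ge t_q(z(q))\qquad\mbox{for any }p,q\in B_{d/8}.
\end{equation}

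\subsection{Thickness at a contact point}

By \eqref{contact} and the definition of $h$,
$$\int_{B_\ell(z(p))}(w_p-u)\le C\kappa(d)\,\ell^{n+2s}=C\eps_0^{2s}\ell^n .$$
Let $B^\pm\subset B_\ell(z(p))$ be the balls of radius $\ell/4$ centered at $z(p)\pm\ell\nu(p)/2$. In $B^-$ we have $t_p\le T-\ell/4\le-T$, so $u\le w_p\le\theta_\star$. In $B^+$ we have $t_p\ge\ell/4-T\ge T$, so $w_p\ge1-\delta$. Thus
$$\delta\,\big|B^+\cap\{u\le1-2\delta\}\big|\le C\eps_0^{2s}\ell^n ,$$
and, if $\eps_0$ is small, $u>1-2\delta$ in at least half of $B^+$.

So each ball $B_\ell(z(p))\subset B_{4d}$ has the property required in Proposition~\ref{key}. If $s<1/2$, the ratio $d/\ell$ is a universal constant and the proof is finished. For $s\ge1/2$, it remains to find $c(d/\ell)^{n-1}$ contact points at mutual distance at least $2\ell$.

\subsection{The size of the contact set}

Let $s\ge1/2$ and $\rho_0:=80(T+1)$. For any $p$ there exists $\rho(p)\in[\rho_0,\ell]$ such that
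\begin{equation}\label{good}
\int_{B_{\rho(p)}(z(p))}(w_p-u)\le\frac{C\rho(p)^{n+1}}d .
\end{equation}
If $s>1/2$, this follows from \eqref{contact} with $\rho(p)=\rho_0$. If $s=1/2$, summing over the radii $\rho=2^k\rho_0\in[\rho_0,\ell]$ we get
$$\sum_\rho\rho^{-n-1}\int_{B_\rho(z(p))}(w_p-u)\le C\int_{\R^n}(w_p-u)(y)K(y-z(p))\,dy\le\frac{C\log d}d .$$
The sum has at least $c\log d$ terms, so one of them is at most $C/d$.

Below we use the elementary inequalities
\begin{equation}\label{norm}
|x|+\frac{x\cdot\xi}{|x|}\le|x+\xi|\le|x|+\frac{x\cdot\xi}{|x|}+\frac{|\xi|^2}{2|x|}.
\end{equation}

\begin{lemma}\label{tube}
If $|z(q)-z(p)|\le\rho(p)/4$, then the distance of $q$ from the line through $p$ and $z(p)$ is at most $C\rho(p)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(p)$ and $B=B_\rho(z(p))$. Since $w_q\ge u$, \eqref{good} gives
$$\int_\R\phi'(\tau)\,\big|\{t_q<\tau<t_p\}\cap B\big|\,d\tau=\int_B(w_p-w_q)^+\le\frac{C\rho^{n+1}}d .$$
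As $\phi(-T)>\phi(-T-1)$, there exists $\tau\in[-T-1,-T]$ for which
\begin{equation}\label{t1}
\big|\{t_q<\tau<t_p\}\cap B\big|\le C\rho^{n+1}/d .
\end{equation}
Let $y$ be the point of the segment from $z(q)$ to $q$ at which $t_q(y)=\tau$. We have
$$|y-z(q)|=t_q(z(q))-\tau\le2T+1\le\rho/4,$$
so $B_{\rho/2}(y)\subseteq B$. Since $t_p$ is $1$-Lipschitz, \eqref{order} implies that $t_p(y)\ge\tau$. Also, $d/4\le|y-q|\le2d$.

Let $e_p$ and $e_q$ be the unit vectors in the directions of $y-p$ and $y-q$. By \eqref{norm}, for $|\xi|<\rho/2$,
$$t_p(y+\xi)\ge\tau+e_p\cdot\xi,\qquad t_q(y+\xi)\le\tau+e_q\cdot\xi+\rho^2/d .$$
Hence the set in \eqref{t1} contains $y+\xi$ whenever $|\xi|<\rho/2$, $e_p\cdot\xi>0$ and $e_q\cdot\xi<-\rho^2/d$. These vectors $\xi$ form a wedge with a slab removed, whose measure is at least $c|e_p-e_q|\rho^n-C\rho^{n+1}/d$. Thus $|e_p-e_q|\le C\rho/d$.

Moreover $|e_p-\nu(p)|\le C\rho/d$, because $|y-z(p)|\le\rho$. It follows that $q=y-|y-q|e_q$ lies within distance $C\rho$ of the point $z(p)-|y-q|\nu(p)$, which is on the line.
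\end{proof}

By Vitali's lemma we can select finitely many points $p_i$ such that, with $z_i:=z(p_i)$ and $\rho_i:=\rho(p_i)$, the balls $B_{\rho_i/20}(z_i)$ are disjoint and the balls $B_{\rho_i/4}(z_i)$ cover all the contact points $z(q)$. By Lemma~\ref{tube}, $B_{d/8}$ is covered by cylinders of radii $C\rho_i$. Comparing volumes,
\begin{equation}\label{sum1}
\sum_i\rho_i^{n-1}\ge c\,d^{n-1}.
\end{equation}

Now we show that this sum cannot concentrate: if $z_*$ is one of the points $z_i$, then
\begin{equation}\label{sum2}
\sum_{z_i\in B_{2\ell}(z_*)}\rho_i^{n-1}\le C\ell^{n-1}.
\end{equation}
Let $e:=z_*/|z_*|$ and let $z_i,z_j\in B_{2\ell}(z_*)$, with $i\ne j$. We have
$$|\nu(p_i)-e|\le\frac{2\,|z_i-p_i-z_*|}{|z_*|}\le\frac{2(2\ell+d/8)}{3d/4}\le\frac25 .$$
Using \eqref{contact}, \eqref{order} and \eqref{norm}, we obtain
$$-2T\le t_{p_i}(z_j)-t_{p_i}(z_i)\le\nu(p_i)\cdot(z_j-z_i)+\frac{|z_j-z_i|}{10}\le e\cdot(z_j-z_i)+\frac{|z_j-z_i|}2 .$$
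The same holds with $i$ and $j$ exchanged. Since $|z_j-z_i|\ge(\rho_i+\rho_j)/20\ge8T$, we get $|e\cdot(z_j-z_i)|\le\frac34|z_j-z_i|$. So the projections of $z_i$ and $z_j$ on $e^\perp$ are at distance at least $(\rho_i+\rho_j)/40$. The $(n-1)$-dimensional balls of radii $\rho_i/40$ around the projections are then disjoint, and they lie in a ball of radius $3\ell$. This proves \eqref{sum2}.

Finally, take a maximal subset of $\{z_i\}$ whose points are at mutual distance at least $2\ell$. By \eqref{sum1} and \eqref{sum2} it has at least $c(d/\ell)^{n-1}$ elements. This completes the proof of Proposition~\ref{key}.

\section{Proof of Theorem~\ref{ST}}\label{S4}

By Remark~\ref{red}, we assume that $u(0)>\theta_\star$ and we prove that $|E\cap B_R|\ge cR^{n-1}H(R)$. Since $s\ge1/2$, interior regularity \cite{Si,RS} gives $u\in C^{1,\beta}_{\rm loc}(B_R)$ for any $\beta<1$, and $|\nabla u|\le C$ in $B_{R/2}$.

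\subsection{Preliminary computations}

We apply Lemma~\ref{area} in $B_{R/20}$. Either $|E\cap B_R|\ge cR^n$, and we are done, or
\begin{equation}\label{s0}
\int_{B_{R/20}}|\nabla u|\ge cR^{n-1},
\end{equation}
which we assume from now on.

As no upper bound for the area is available, we look for a ball where it is doubling. Let $r(x):=(R/2-|x|)/10$, and let $x_0$ maximize $r(x)\int_{B_{r(x)}(x)}|\nabla u|$ in $\overline{B_{R/2}}$. We set
$$r:=r(x_0),\qquad P:=\int_{B_r(x_0)}|\nabla u| .$$
For $x\in B_{5r}(x_0)$ we have $r(x)\ge r/2$, hence $\int_{B_{r/2}(x)}|\nabla u|\le2P$. From this and \eqref{s0},
\begin{equation}\label{s1}
P\ge\frac{cR^n}r\ge c\,r^{n-1},\qquad\int_{B_{5r}(x_0)}|\nabla u|\le CP .
\end{equation}
Since $P\le Cr^n$, we also have $r^{n+1}\ge cR^n$, so $r$ is large if $R$ is. In the rest of this section $B_r$, $B_{2r}$, etc.\ are centered at $x_0$.

Let $\omega$ be a standard cutoff function, equal to $1$ in $B_{4r}$ and supported in $B_{5r}$, and let $v:=\omega(1+u)$. By \eqref{s1},
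\begin{equation}\label{s2}
\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}\le C,\qquad\|\nabla v\|_{L^1}+r^{-1}\|v\|_{L^1}\le CP .
\end{equation}
In $B_{7r/2}$ we have $\Ls v+W'(u)=g$, where
$$g(x):=\int_{\R^n}(1-\omega(y))(1+u(y))K(x-y)\,dy,\qquad|\nabla g|\le Cr^{-1-2s}.$$
Fix $k\in\{1,\dots,n\}$. The function $\psi:=\partial_kv$ belongs to $H^s(\R^n)$, coincides with $\partial_ku$ in $B_{4r}$, and is a weak solution of
\begin{equation}\label{lin}
\Ls\psi+W''(u)\psi=\partial_kg\qquad\mbox{in }B_{7r/2}.
\end{equation}

\begin{lemma}\label{inE}
If $r$ is large, then $P\le C\int_{E\cap B_{2r}}|\nabla u|$.
\end{lemma}

\begin{proof}
By Kato's inequality, $\Ls|\psi|+W''(u)|\psi|\le|\partial_kg|$ in $B_{7r/2}$. We test this with a cutoff function $\zeta$ which equals $1$ in $B_r$, is supported in $B_{2r}$ and satisfies $|\Ls\zeta|\le Cr^{-2s}$. Since $W''(u)\ge\lambda$ outside $E$, \eqref{s1} and \eqref{s2} give
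$$\lambda\int_{B_r}|\psi|\le C\int_{E\cap B_{2r}}|\psi|+Cr^{-2s}P .$$
We sum over $k$ and absorb the last term.
\end{proof}

Stability is used only in the following estimate, where $f_\pm:=\max\{\pm f,0\}$.

\begin{lemma}\label{cross}
We have
$$J:=\int_{B_{3r}}\int_{B_{3r}}\psi_+(x)\,\psi_-(y)\,K(x-y)\,dx\,dy\le C\,\frac{\kappa(r)}r\,P .$$
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_{7r/2},[0,1])$, with $\eta=1$ in $B_{3r}$ and $|\nabla\eta|\le C/r$. By approximation, \eqref{stab} holds for $\xi=|\psi|\eta$. Therefore
$$0\le Q(|\psi|\eta)=Q(\psi\eta)-4\iint(\psi_+\eta)(x)\,(\psi_-\eta)(y)\,K(x-y)\le Q(\psi\eta)-4J .$$
Testing \eqref{lin} with $\psi\eta^2$, we find
$$Q(\psi\eta)=\int\psi\eta^2\,\partial_kg+\frac12\iint\psi(x)\psi(y)\,\Gamma(x,y),$$
where $\Gamma(x,y):=|\eta(x)-\eta(y)|^2K(x-y)$. The first term is at most $Cr^{-1-2s}P$. For the second one we observe that
$$2\psi(x)\psi(y)=-\partial_{x_k}\partial_{y_k}|v(x)-v(y)|^2,\qquad|\partial_{x_k}\partial_{y_k}\Gamma|\le Cr^{-2}K(x-y).$$
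We integrate by parts twice in $\{|x-y|>\sigma\}$. The boundary terms are $O(\sigma^{2-2s})$, so they vanish as $\sigma\to0$. Thus the second term is at most
$$\frac C{r^2}\int_{\R^n}\|v(\cdot+y)-v\|_{L^2}^2\,K(y)\,dy\le\frac{CP}{r^2}\int_0^\infty\frac{\min\{t,1\}\min\{t,r\}}{t^{1+2s}}\,dt\le C\,\frac{\kappa(r)}r\,P .$$
Here we bounded the $L^\infty$ and $L^1$ norms of $v(\cdot+y)-v$ by means of \eqref{s2}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{ST}}

Let $V:=|E\cap B_{3r}|$ and $\rho:=\eps H(r)$, where $\eps\le1/10$ is a small universal constant to be chosen. For large $R$ we have $\rho\ge R_1$. Take a partition of unity $\{\zeta_j\}$ of $\R^n$, with $\zeta_j\in C_c^\infty(B_\rho(y_j),[0,1])$ and $|\nabla\zeta_j|\le C/\rho$, such that the balls $B_{2\rho}(y_j)$ have bounded overlap.

Let $I$ be the set of the indices $j$ for which $B_\rho(y_j)$ meets $E\cap B_{2r}$. For such $j$, the ball $B_{2\rho}(y_j)$ lies in $B_{3r}$ and contains a ball of radius $\rho$ centered at a point of $E$. By Lemma~\ref{area} and \eqref{s1},
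\begin{equation}\label{count}
\#I\le C\rho^{1-n}\,(P+V/\rho).
\end{equation}
For $j\in I$ we set $m_j^\pm:=\int_E\zeta_j\psi_\pm$. Integrating by parts,
$$|m_j^+-m_j^-|=\Big|\int(u-\theta_\star)_+\,\partial_k\zeta_j\Big|\le\frac C\rho\,|E\cap B_\rho(y_j)| .$$
Furthermore, by Lemma~\ref{cross} and the definition of $H$,
$$\sum_{j\in I}m_j^+m_j^-\le C\rho^{n+2s}J\le C\eps^{1+2s}\rho^{n-1}P .$$
Now $m_j^++m_j^-\le|m_j^+-m_j^-|+2(m_j^+m_j^-)^{1/2}$. So the Cauchy--Schwarz inequality and \eqref{count} give
$$\int_{E\cap B_{2r}}|\partial_ku|\le\sum_{j\in I}(m_j^++m_j^-)\le\frac{CV}\rho+C\eps^{\frac{1+2s}2}\Big(P+\frac V\rho\Big).$$
We sum over $k$, use Lemma~\ref{inE} and fix $\eps$ small. This yields $P\le CV/\rho$. Recalling \eqref{s1}, we conclude that
$$V\ge c\,H(r)\,P\ge c\,\frac{H(r)}r\,R^n\ge c\,R^{n-1}H(R),$$
as desired.

\section{Proof of Theorem~\ref{OPT}}\label{S5}

In this section $s\ge1/2$, so $h(r)/r\to0$ as $r\to+\infty$, and the constants may depend also on $\theta_1$ and $\theta_2$. We fix $b\in(\max\{\theta_1,1-\delta\},1)$ and we write $\bar x:=(x_1,x_2)$.

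Both examples come from the next construction. It places the phase $-1$ inside a family of cylinders, leaving in each of them a margin of width comparable to $h(r)$.

\begin{lemma}\label{glue}
There exist $A$, $r_0$ and $c>0$ with the following property. Take finitely many points $p_j\in\R^2$ and radii $r_j\ge r_0$, and set
$$h_j:=A\,h(r_j),\qquad t_j(x):=|\bar x-p_j|-r_j,\qquad Z_j:=\{t_j<3h_j\}.$$
If the cylinders $Z_j$ are disjoint, there is a Lipschitz function $U:\R^n\to[-2,1]$, depending only on $\bar x$, such that:
\begin{itemize}
\item[(a)] $U=b$ outside $\bigcup_jZ_j$, and $U\le\phi(t_j)$ in $Z_j$;
\item[(b)] $U<-1$ on the axes $\{\bar x=p_j\}$;
\item[(c)] $\Ls U+W'(U)\le-c\min_j\kappa(r_j)$ at any point outside the axes.
\end{itemize}
\end{lemma}

\begin{proof}
We choose first $A$ and then $r_0$, so we may assume that $h_j\le r_j$. Let
$$\mu_j:=c_1\kappa(r_j)\le\delta,\qquad V_j:=\phi(t_j)-\mu_j .$$
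If $c_1>0$ is small, then outside the axis
\begin{equation}\label{Vj}
\Ls V_j+W'(V_j)\le-\lambda\mu_j .
\end{equation}
Indeed, by Lemma~\ref{curv} the left hand side is $-\DD+W'(\phi(t_j)-\mu_j)-W'(\phi(t_j))$, with $\DD\ge0$. Where $|t_j|\ge T$, \eqref{Vj} follows from \eqref{convex}. Where $|t_j|\le T$, the left hand side is at most $-c\kappa(r_j)+C\mu_j$ by Lemma~\ref{curv}(ii).

Let $\eta\in C^\infty(\R,[0,1])$, with $\eta=0$ in $(-\infty,1]$ and $\eta=1$ in $[2,+\infty)$, and set
$$\tilde V_j:=V_j-(1-b)\,\eta(t_j/h_j).$$
Then $\tilde V_j<b$ where $t_j\ge2h_j$. If $r_0$ is large, $\tilde V_j>b$ where $h_j/2\le t_j\le h_j$. We define
$$U:=\begin{cases}\tilde V_j&\mbox{in }\{t_j\le h_j\},\\ \max\{\tilde V_j,b\}&\mbox{in }Z_j\cap\{t_j>h_j\},\\ b&\mbox{outside }\bigcup_jZ_j.\end{cases}$$
This function is Lipschitz and satisfies (a). Property (b) follows from \eqref{decay}, since $r^{-2s}=o(\kappa(r))$.

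To check (c), suppose first that $x\in Z_j$ and $U(x)=\tilde V_j(x)$. Then $t_j(x)<2h_j$, so $B_{h_j}(x)\subseteq Z_j$, and $U\ge\tilde V_j$ in this ball. Hence
$$\Ls U(x)\le\Ls\tilde V_j(x)+Ch_j^{-2s}\le\Ls V_j(x)+Ch_j^{-2s},$$
with $C$ independent of $A$. Also $W'(U(x))\le W'(V_j(x))$, because either $U(x)=V_j(x)$ or $b\le U(x)\le V_j(x)$. Since $h_j^{-2s}=A^{-2s}\kappa(r_j)$, (c) follows from \eqref{Vj} if $A$ is large.

At any other point we have $U(x)=b$ and $t_j(x)>h_j$ for all $j$. Then $U\ge b$ in the ball of radius $Ah(r_0)/2$ around $x$, and
$$\Ls U(x)+W'(b)\le C\kappa(r_0)-\lambda(1-b)\le-\lambda(1-b)/2$$
if $r_0$ is large. This proves (c).
\end{proof}

\subsection{Subsolutions}

Consider the Apollonian packing of the unit disc generated by two discs of radius $1/2$ which are tangent at the origin. It consists of disjoint open discs $D_j$, none of which contains the origin. By results of Boyd \cite{Bo1,Bo2}, these discs cover the unit disc up to a set of measure zero, and their radii $\rho_j$ satisfy $\sum_j\rho_j^\alpha<\infty$ for any $\alpha>1.315$. We only need that
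\begin{equation}\label{apo}
\sum_j\rho_j^{3/2}<\infty .
\end{equation}

For the finitely many $j$ with $R\rho_j\ge r_0+3Ah(r_0)$, we define $r_j\ge r_0$ by $r_j+3Ah(r_j)=R\rho_j$. We apply Lemma~\ref{glue} to the cylinders $Z_j=(RD_j)\times\R^{n-2}$, and we set $u:=\max\{U,-1\}$. Then $u(0)=b>\theta_1$. Moreover $u$ is a subsolution in $\R^n$. Where $u>-1$ this follows from (b) and (c), and where $u=-1$ we have $\Ls u\le0=W'(-1)$.

We now estimate the area of the planar section of $\{u>\theta_2\}$ in each disc $RD_j$. If the disc was selected, then by (a) this section lies in the annulus $\{-C<t_j<3h_j\}$. Since $h(r)/\sqrt r$ is increasing for large $r$, its area is at most
$$C\,r_j\,h(r_j)\le C\,r_j^{3/2}\,\frac{h(R)}{\sqrt R}\le C\rho_j^{3/2}R\,h(R).$$
Any other disc has bounded radius, so its whole area is at most $C(R\rho_j)^{3/2}\le C\rho_j^{3/2}R\,h(R)$. By \eqref{apo},
$$|\{u>\theta_2\}\cap B_R|\le CR^{n-1}h(R),$$
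which proves Theorem~\ref{OPT}(i).

\subsection{Stable solutions}

Given a large $R$, we define $r$ and $h_0$ by
$$h_0=A\,h(r),\qquad r\,h_0=R^2 .$$
As $R\to+\infty$ we have $h_0=o(R)$ and $R=o(r)$. From the explicit form of $h$ one sees that $h_0\le CH(R)$.

Let $U$ be given by Lemma~\ref{glue} for the two tangent cylinders with $p_{1,2}=(0,\pm(r+3h_0))$ and $r_1=r_2=r$. We set
$$u_+(x):=\phi(8h_0-|x_2|),\qquad u_-:=\min\{U,u_+\}.$$
Notice that $u_+$ is the minimum of the two solutions $\phi(8h_0\pm x_2)$.

We claim that $u_-=U$ in $B_{2R}$. By symmetry, take $x\in B_{2R}$ with $x_2\ge0$, so that $x\notin Z_2$. By \eqref{norm},
$$t_1(x)\le3h_0-x_2+\frac{4R^2}r=7h_0-x_2 .$$
If $x\in Z_1$, then $U(x)\le\phi(t_1(x))\le u_+(x)$. Otherwise $x_2\le4h_0$, and $U(x)=b\le\phi(4h_0)\le u_+(x)$. This proves the claim. Consequently,
\begin{equation}\label{strict}
\Ls u_-+W'(u_-)\le-c\,h(r)^{-2s}+CR^{-2s}<0\qquad\mbox{in }B_R .
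\end{equation}

Now let
$$f(x,t):=W'\big(\min\{\max\{t,u_-(x)\},u_+(x)\}\big),\qquad F(x,t):=\int_0^tf(x,\tau)\,d\tau .$$
The function $f$ is bounded and Lipschitz. By the direct method, the energy obtained from $\EE(\,\cdot\,;B_R)$ by replacing $W(v)$ with $F(x,v)$ has a minimizer $u$ among the functions equal to $u_+$ outside $B_R$. It solves $\Ls u=-f(x,u)$ in $B_R$. Being the sum of the Poisson integral of $u_+$ and of the Green potential of a bounded function, $u$ is continuous in $\R^n$. By interior regularity, the equation holds pointwise.

We show that
\begin{equation}\label{between}
u_-<u<u_+\qquad\mbox{in }B_R .
\end{equation}
If the first inequality fails, $u_--u$ attains a nonnegative global maximum at some $x\in B_R$. There $\Ls u_-\ge\Ls u=-W'(u_-)$, against \eqref{strict}. If the second one fails, $u-u_+$ attains a nonnegative global maximum at some $x\in B_R$. Let $\bar u\ge u_+$ be one of the two layers $\phi(8h_0\pm x_2)$, chosen so that $\bar u(x)=u_+(x)$. Then $u-\bar u$ is not constant and has a global maximum at $x$, so $\Ls(u-\bar u)(x)>0$. But the equations for $u$ and $\bar u$ show that this quantity is zero. Thus \eqref{between} holds.

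In particular $u$ solves \eqref{euler} in $B_R$, and $u<1$. Also $u\ge-1$, since at a global minimum point with $u<-1$ we would have $\Ls u\le0$ and $W'(u)<0$.

If $\xi\in C_c^\infty(B_R)$ and $|\eps|$ is small, then $u+\eps\xi$ still lies between $u_-$ and $u_+$. In this range $F(x,t)-W(t)$ does not depend on $t$. Hence $\EE(u+\eps\xi;B_R)\ge\EE(u;B_R)$, and $u$ is stable in $B_R$.

Finally, $u(0)>u_-(0)=b>\theta_1$, while
$$\{u>\theta_2\}\subseteq\{u_+>\theta_2\}\subseteq\{|x_2|\le8h_0+C\}.$$
So $|\{u>\theta_2\}\cap B_R|\le CR^{n-1}H(R)$, which proves Theorem~\ref{OPT}(ii).

\appendix

\section{A curvature estimate for bent layers}\label{APP}

We compute here the error that is made by bending the layer $\phi$ around a sphere or a cylinder.

\begin{lemma}\label{curv}
Let $\varrho(y)$ be either $|y|$ or $(y_1^2+y_2^2)^{1/2}$. Let $r>0$ and $\Phi:=\phi(\varrho-r)$. If $\varrho(x)>0$ and $e:=\nabla\varrho(x)$, then $\Ls\Phi(x)+W'(\Phi(x))=-\DD(x)$, where
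$$\DD(x):=\int_{\R^n}\big(\phi(\varrho(y)-r)-\phi(e\cdot y-r)\big)K(y-x)\,dy\ge0 .$$
Moreover:
\begin{itemize}
\item[(i)] if $\varrho(y)=|y|$, $d\ge3$ and $|x|\ge d/2$, then $\DD(x)\le C\kappa(d)$;
\item[(ii)] if $\varrho(y)=(y_1^2+y_2^2)^{1/2}$, $s\ge1/2$, $r$ is large and $|\varrho(x)-r|\le T$, then $\DD(x)\ge c\,\kappa(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi(e\cdot y-r)$ solves \eqref{euler}, lies below $\Phi$, and agrees with $\Phi$ at $x$. This gives the formula and the sign of $\DD$. From now on we write $y=x+\xi$ and $t:=\varrho(x)-r$.

(i) The region $|\xi|>d/4$ contributes at most $Cd^{-2s}$. If $|\xi|\le\ell\le d/4$, then $e\cdot y\ge d/4$, and so $|y|-e\cdot y\le2\ell^2/d$. For $\sigma>0$, the function $\phi(\cdot+\sigma)-\phi$ is bounded by $C\sigma$ and has integral $2\sigma$ on $\R$. Therefore
$$\int_{B_\ell}\Big(\phi\big(t+e\cdot\xi+2\ell^2/d\big)-\phi(t+e\cdot\xi)\Big)\,d\xi\le C\ell^{n-1}\min\{\ell,1\}\,\frac{\ell^2}d .$$
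We sum over the shells $\ell/2<|\xi|\le\ell$, with $\ell=2^{-k}d$ and $k\ge2$, and we get
$$\DD(x)\le Cd^{-2s}+\frac Cd\sum_\ell\ell^{1-2s}\min\{\ell,1\}\le C\kappa(d).$$

(ii) After a rotation, $e=e_1$ and $x_2=0$. For $\ell=2^k\in[4T,r/4]$, consider the disjoint boxes
$$\{\ell<\xi_2<2\ell,\quad|\xi_i|<\ell\ \mbox{ for }i\ne2\}.$$
In such a box $K(\xi)\ge c\,\ell^{-n-2s}$, and
$$\varrho(y)-y_1=\frac{\xi_2^2}{\varrho(y)+y_1}\ge\frac{\ell^2}{4r}=:\sigma .$$
Since $|t|\le T$ and $\sigma\le\ell/16$, the choice of $T$ gives
$$\int_{-\ell}^\ell\big(\phi(t+\xi_1+\sigma)-\phi(t+\xi_1)\big)\,d\xi_1=\int_0^\sigma\big(\phi(t+\ell+\tau)-\phi(t-\ell+\tau)\big)\,d\tau\ge\sigma .$$
Summing over the boxes, $\DD(x)\ge c\,r^{-1}\sum_\ell\ell^{1-2s}\ge c\,\kappa(r)$.
\end{proof}

\end{document}
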